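\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.2cm,3.2cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tree}{\mathfrak{t}}
\newcommand{\trees}{\mathfrak{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Spine}{\mathsf{Spine}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
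\newcommand{\im}{\operatorname{Im}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{\bf A short proof of the tree bijection for\\ genus-$\boldsymbol{0}$ hyperbolic surfaces with boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd, Meeusen and Zonneveld encode hyperbolic spheres with geodesic boundaries and a distinguished cusp by labeled plane trees. They show that the encoding turns the Weil--Petersson measure into Lebesgue measure on a union of polytopes. We give a shorter proof of this theorem. The tree is read off from the Ford domain of the cusp, and the holonomy around each of its vertices factors into triangular $2\times2$ matrices. This one factorization gives both the boundary lengths and the Weil--Petersson form in terms of the labels. The proof uses no triangulations, shear coordinates or Poisson brackets.
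\end{abstract}

\section{Introduction}

Much of what is known about distances in random planar maps comes from bijections with labeled trees \cite{Schaeffer,BDG}. Random hyperbolic spheres admit a similar encoding. The points with several shortest geodesics to a given cusp form a tree, which is an instance of the spine of Bowditch--Epstein and Penner \cite{BE,Penner}. For surfaces with only cusps, Budd and Curien \cite{BC} showed that the Weil--Petersson measure is Lebesgue measure in the angles of this tree. Budd, Meeusen and Zonneveld \cite{BMZ} found the additional labels needed for geodesic boundaries, and applied their bijection to volumes and distance statistics.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{BMZ}, for the same map and in the same generality.

\subsection{Main results}

Fix $n\geq2$ and $\bL=(L_1,\dots,L_n)\in\R_{\geq0}^n$. Let $\Mod_{0,1+n}(0,\bL)$ be the moduli space of hyperbolic spheres with one cusp, the \emph{origin}, and $n$ labeled geodesic boundaries of lengths $L_i$. Length zero means a cusp. Attaching a funnel to each geodesic boundary of a surface $\X$ gives a complete surface $\check\X$. Its \emph{spine} is the set of points having at least two shortest geodesics to the origin, where lengths are compared by stopping at a small horocycle.

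\paragraph{Trees and labels.}
Let $\trees_n(\bL)$ be the set of plane trees with $n$ \emph{boundary} vertices labeled $1,\dots,n$ and any number of unlabeled \emph{inner} vertices of degree $3$, in which vertex $i$ is a leaf whenever $L_i=0$. We write $L_\bb=L_i$ if $\bb$ has label $i$. The reversal of an oriented edge $s$ is $\bar s$.

When a vertex of degree $k$ is under discussion, $s_1,\dots,s_k$ are the oriented edges starting there, in clockwise order and with indices modulo $k$. Its corner $j$ lies between $s_j$ and $s_{j+1}$. We abbreviate $\varphi(s_j)$ to $\varphi_j$, and likewise for other functions of edges.

The polytope $\A_\tree(\bL)$ consists of the following labelings of $\tree\in\trees_n(\bL)$.
\begin{itemize}
\item[(A)] Each oriented edge $s$ has an angle $\varphi(s)\geq0$, which vanishes exactly when $s$ starts at a boundary vertex. Every edge satisfies $\varphi(s)+\varphi(\bar s)<\pi$, and $\sum_j\varphi_j=\pi$ at every inner vertex.
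\item[(B)] Each boundary vertex $\bb$ with $L_\bb>0$ has positive labels $w_j$ on its edges and $v_j$ on its corners, with $\sum_jw_j=\sum_jv_j=L_\bb/2$.
\end{itemize}
It carries the measure
\[
\Vol_\tree=2^{n-2}\prod_{\text{inner }\vv}\rmd\varphi_1\,\rmd\varphi_2\prod_{\text{boundary }\bb}\ \prod_{j=1}^{\deg(\bb)-1}\rmd w_j\,\rmd v_j ,
\]
which does not depend on how edges and corners are numbered.

\paragraph{Tree bijection.}
The map $\Spine$ sends a surface to its spine, completed by one vertex for each of the $n$ labeled ends, together with labels that are defined in Section~\ref{sec:bijection}.

\begin{theorem}[{\cite[Theorem~1]{BMZ}}]\label{thm:main}
There is an open subset $\Mod^\circ\subset\Mod_{0,1+n}(0,\bL)$ of full Weil--Petersson measure on which
\[
\Spine:\Mod^\circ\to\bigsqcup_{\tree\in\trees_n(\bL)}\A_\tree(\bL)
\]
is a bijection, and $\Spine_*\Vol_\WP=\Vol_\tree$ on each $\A_\tree(\bL)$.
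\end{theorem}

The proof also gives the two refinements found in \cite{BMZ}. The bijection extends to the whole moduli space (Theorem~\ref{thm:full}), and on $\A_\tree(\bL)$ the Weil--Petersson form has constant coefficients:\footnote{The overall sign depends on which direction of twisting is called positive. The sign of a vertex term depends on the sense in which the edges are numbered there. Neither affects the measure.}
\begin{equation}\label{eq:omega}
\omega_\WP=2\sum_{\text{boundary }\bb}\ \sum_{j=1}^{\deg(\bb)-1}\rmd(w_1+\dots+w_j)\wedge\rmd v_j\;-\;2\sum_{\text{inner }\vv}\rmd\varphi_1\wedge\rmd\varphi_2 .
\end{equation}

\subsection{Discussion}

\paragraph{Comparison with the original proof.}
The proof in \cite{BMZ} is the only earlier one we know. Its construction is extended to surfaces without cusps in \cite{Zonneveld}. For the bijection, it tiles $\check\X$ by quadrilaterals and wedges, reconstructs their gluing near each funnel and cusp, matches horocycles, and checks that the glued tree is the cut locus. For the measure, it passes to a spiralling ideal triangulation and computes the shear of each type of arc. It then quotes the theorem that Fock's bivector \cite{Fock} is the Weil--Petersson Poisson structure, compares brackets case by case, and restricts to a symplectic leaf.

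We keep the complement of the spine in one piece. It is the region above a periodic chain of circular arcs in the upper half-plane, and the gluing preserves height. The height function shows that the glued surface is complete and that the arcs form its spine. We then attach a parameter $\theta_j$ to each edge at a vertex, equal to $w_j$ at a geodesic boundary, $0$ at a cusp and $\rmi\varphi_j$ at an inner vertex. In these terms a single matrix identity, \eqref{eq:factor} below, gives the holonomy around every vertex. The same identity, read in a central extension, gives the contribution of that vertex to $\omega_\WP$.

\paragraph{Origin of the ingredients.}
The theorem and the labels are those of \cite{BMZ}, and the angles come from \cite{BC}. Ford domains are classical \cite{Ford,Beardon}, and Proposition~\ref{prop:ford} is a special case of the theorems of Ford and Poincar\'e on fundamental polygons. The use of a central extension by $2$-forms to compute Goldman's symplectic form \cite{Goldman} is taken from \v{S}evera \cite{Severa}. It repackages the formula of Alekseev and Malkin \cite{AM}; see \cite[Section~15]{FG} for an algebraic counterpart. The computations closest to Section~\ref{sec:vertices} are those of Bertola, Korotkin and Pillet \cite{BK,BKP}, who obtain log-canonical coordinates by evaluating this form on other graphs.

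Lemma~\ref{lem:wolpert} is the known agreement between the forms of Goldman and Wolpert; see \cite{Kawazumi,Ablondi} for recent treatments. Its proof borrows Wolpert's idea of using a reflection symmetry \cite{Wolpert}. We prove Proposition~\ref{prop:ford} and Lemma~\ref{lem:wolpert} in full, so the only fact about $\omega_\WP$ that we assume is its expression in Fenchel--Nielsen coordinates.

\section{Tree bijection from the Ford domain}\label{sec:bijection}

\subsection{Statement for all surfaces}

Let $\trees_n^{\mathrm{all}}$ be the finite set of plane trees with $n$ labeled boundary vertices of any degree and with inner vertices of degree at least $3$. For such a tree, a point of $\A^{\mathrm{all}}_\tree(\bL)$ consists of
\begin{itemize}
\item angles as in (A);
\item labels as in (B), except that $v_j=0$ is now allowed;
\item at each boundary vertex with $L_\bb=0$, positive labels $\eta_j$ on the edges with $\sum_j\eta_j=1$.
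\end{itemize}
At a leaf the last label is $\eta_1=1$, so $\A_\tree(\bL)\subset\A_\tree^{\mathrm{all}}(\bL)$ for $\tree\in\trees_n(\bL)$.

\begin{theorem}\label{thm:full}
The map $\Spine$ is a bijection from $\Mod_{0,1+n}(0,\bL)$ to $\bigsqcup_{\tree\in\trees_n^{\mathrm{all}}}\A^{\mathrm{all}}_\tree(\bL)$.
\end{theorem}

Prescribing which $v_j$ vanish divides the target into finitely many relatively open polytopes, which we call \emph{cells}. An inner vertex of degree $k$ contributes $k-1\leq 2k-4$ to the dimension of a cell, and a boundary vertex contributes at most $2k-2$. The sum of $2k-4$ over all vertices of a tree is $-4$. Hence
\begin{equation}\label{eq:dim}
\text{cells have dimension}\leq 2n-4,\text{ with equality exactly for the }\A_\tree(\bL),\ \tree\in\trees_n(\bL).
\end{equation}

\subsection{Ford domains and arcades}

Write $\check\X=\HH/\Gamma$, with the origin at $\infty$ and its stabilizer generated by $z\mapsto z+1$. This determines $\Gamma$ up to conjugation by a horizontal translation. The \emph{Ford domain} is the set of points that are highest in their orbit,
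\[
F_\Gamma=\{z\in\HH:\ \im g(z)\leq\im z\text{ for all }g\in\Gamma\}.
\]
An element $g\in\Gamma$ that moves $\infty$ has the form $g(z)=c'-r^2/(z-c)$ with $r>0$, and it multiplies $\im z$ by $r^2/|z-c|^2$. So $F_\Gamma$ is the hyperbolically convex set of points on or outside all the \emph{isometric circles} $|z-c|=r$. Each circle is determined by its centre $c=g^{-1}(\infty)$.

Shimizu's lemma \cite{Shimizu} states that $r\leq1$ in any discrete group containing $z\mapsto z+1$. The horodisc $g^{-1}\{\im z>1\}$ touches $\R$ at $c$ and has Euclidean diameter $r^2$, so it misses $\{\im z>1\}$. Distinct horodiscs of this kind are therefore disjoint, and for each $\epsilon>0$ only finitely many circles per period have $r>\epsilon$. It follows that the circles are locally finite in $\HH$ and that every orbit has a highest point.

The geodesics from $x\in\check\X$ to the origin are the projections of the vertical rays above the lifts of $x$, and the shortest ones start at the highest lifts. Since $\Gamma$ acts freely, a point of $F_\Gamma$ has an equally high image other than its integer translates exactly when it lies on a circle. Thus \emph{the spine is the image of $\partial F_\Gamma$, and the interior of $F_\Gamma/\Z$ embeds in $\check\X$}.

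We now describe the possible Ford domains. An \emph{arcade} is a tree $\tree\in\trees_n^{\mathrm{all}}$ with angles satisfying (A), a \emph{radius} $r(s)=r(\bar s)>0$ on each edge, and a \emph{gap} $a_j\geq0$ on each corner of a boundary vertex, such that
\begin{equation}\label{eq:height}
r_1\sin\varphi_1=\dots=r_k\sin\varphi_k\qquad\text{at each inner vertex.}
\end{equation}
Radii and gaps are taken up to one common factor.

To draw an arcade, represent each oriented edge $s$ by an arc of a semicircle with radius $r(s)$ and centre $c(s)\in\R$. This arc, the \emph{side} $s$, runs
\[
\text{from}\quad c(s)-r(s)e^{-\rmi\varphi(\bar s)}\quad\text{on the left to}\quad c(s)+r(s)e^{\rmi\varphi(s)}\quad\text{on the right.}
\]
The inequality $\varphi(s)+\varphi(\bar s)<\pi$ says that it has positive width. Walk around the tree, and at corner $j$ of a vertex place the side $\bar s_{j+1}$ to the right of the side $s_j$, as in Figure~\ref{fig:corners}. At an inner vertex the two sides share an endpoint, which is possible by \eqref{eq:height}. At a boundary vertex they end on $\R$ at distance $a_j$ from each other. Walking forever in both directions produces a periodic chain, which we scale to have period $1$. Let $F\subset\HH$ be the closed region above the sides and gaps.

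\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (-0.9,0)--(3.3,0);
\draw[very thick] (1.2025,0.8967) arc (36.71:120:1.5);
\draw[very thick] (1.2025,0.8967) arc (131.65:35:1.2);
\draw[dashed] (0,0)--(1.2025,0.8967)--(2,0);
\fill (0,0) circle (1.2pt) node[below] {$c(s_j)$};
\fill (2,0) circle (1.2pt) node[below] {$c(\bar s_{j+1})$};
\fill (1.2025,0.8967) circle (1.8pt);
\node at (1.27,1.25) {$p_j$};
\node at (0.62,0.17) {\small$\varphi_j$};
\node at (1.45,0.17) {\small$\varphi_{j+1}$};
\node at (0,1.75) {$s_j$};
\node at (2.3,1.45) {$\bar s_{j+1}$};
\draw (4.9,0)--(10.4,0);
\draw[very thick] (7.2,0) arc (0:135:1.2);
\draw[very thick] (7.9,0) arc (180:50:1.4);
\fill (6,0) circle (1.2pt) node[below] {$c(s_j)$};
\fill (9.3,0) circle (1.2pt);
\node[below] at (9.55,0) {$c(\bar s_{j+1})$};
\fill (8.4,0) circle (1.8pt) node[below] {$p_j$};
\draw[<->] (7.2,-0.14)--(7.9,-0.14);
\node[below] at (7.55,-0.14) {$a_j$};
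\node at (6,1.45) {$s_j$};
\node at (9.3,1.65) {$\bar s_{j+1}$};
\end{tikzpicture}
\caption{Corner $j$ of an inner vertex (left) and of a boundary vertex (right). In both cases the marked point is $p_j=c(s_j)+r_je^{\theta_j}=c(\bar s_{j+1})-r_{j+1}e^{-\theta_{j+1}}$, with $\theta_j$ as in Section~\ref{sec:labels}.}\label{fig:corners}
\end{figure}

Fix one period of the chain, the \emph{window}, made of consecutive sides each with the corner on its right. From now on $c(s)$ refers to the copy of $s$ in the window. The isometry
\[
g_s(z)=c(\bar s)-\frac{r(s)^2}{z-c(s)}
\]
sends $c(s)+r(s)e^{\rmi\alpha}$ to $c(\bar s)-r(s)e^{-\rmi\alpha}$. So it maps the side $s$ onto the side $\bar s$ without changing heights, and $g_{\bar s}=g_s^{-1}$. Use these maps to glue the sides of the cylinder $F/\Z$.

\begin{proposition}\label{prop:ford}
This gluing is a bijection from arcades to the surfaces $\check\X$ with $\X\in\bigsqcup_{\bL}\Mod_{0,1+n}(0,\bL)$. The region $F$ is the Ford domain of the glued surface, so the edges of $\tree$ form its spine.
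\end{proposition}

\begin{proof}
\emph{From an arcade to a surface.} At corner $j$ of an inner vertex, the two sides make angles $\varphi_j$ and $\varphi_{j+1}$ with the upward vertical. The total angle around the vertex is therefore $2\pi$, and the gluing gives a smooth hyperbolic surface $Y$. Topologically, $Y$ is the sphere containing $\tree$, with the origin and the boundary vertices removed. The height $\im z$ descends to $Y$, and its logarithm is a proper $1$-Lipschitz map $Y\to\R$. Hence $Y$ is complete, and $Y=\check\X$ for its convex core $\X$.

Write $Y=\HH/\Gamma$, with the covering map extending $F\to Y$. Then $\Gamma$ contains $z\mapsto z+1$ and all $g_s$. The height on $Y$ lifts to a $\Gamma$-invariant function $H$ on $\HH$ that equals $\im$ on $F$. Any $z\in\HH$ lies vertically below some $z'\in F$, so
\[
\log H(z)\geq\log H(z')-\operatorname{dist}(z,z')=\log\im z .
\]
For $z\in F$ and $g\in\Gamma$ this gives $\im g(z)\leq H(g(z))=\im z$. On the other hand, a point outside $F$ has an integer translate under some side $s$ of the window, and $g_s$ raises that translate. Thus $F=F_\Gamma$.

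Inner vertices have degree at least $3$, so $\varphi_j+\varphi_{j+1}<\pi$ and the sides are the maximal circular arcs in $\partial F_\Gamma$. The surface therefore determines the arcade.

\emph{From a surface to an arcade.} Given $\check\X=\HH/\Gamma$, call a nondegenerate arc in which $F_\Gamma$ meets an isometric circle a side. An element $g$ preserves heights on its circle, so it maps a side on that circle onto a side on the circle of $g^{-1}$. These two sides are not integer translates of each other, since $\Gamma$ contains no half-turn $z\mapsto c-r^2/(z-c)$. So the sides of $F_\Gamma/\Z$ come in pairs.

There are finitely many pairs. Indeed, for each pair choose corresponding interior points $z$ and $g(z)$. The vertical rays above them project to a simple arc from the origin to itself, and different pairs give disjoint arcs. The lifts of this arc that start at $\infty$ end at the centres of the two circles, modulo $\Z$. So the arcs are essential and pairwise non-homotopic, and on a surface of finite type such a family is finite.

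Thus $F_\Gamma$ lies above a periodic chain of sides and gaps. Its images under $\Gamma$ tile $\HH$, with adjacent tiles meeting along paired sides, so gluing the sides of $F_\Gamma/\Z$ gives back $\check\X$. The gluing groups the corners into cycles. In a cycle of corners in $\HH$ all heights are equal, and the angles are less than $\pi$ and add up to $2\pi$. Such a cycle has at least three corners, and we make it an inner vertex. The cycles of corners on $\R$ are the $n$ ends other than the origin, and we fill them in with boundary vertices.

With the origin filled in too, we obtain a graph in the sphere whose complement is an open disc. This graph is a tree. The angles, radii and gaps of the chain satisfy (A) and \eqref{eq:height}, so they form an arcade.
\end{proof}

\subsection{Labels and holonomy at a vertex}\label{sec:labels}

Fix a vertex of an arcade. Let $\Delta_j$ be the distance between the centres of the two sides adjacent to its corner $j$. We look for numbers $\theta_j$ such that
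\begin{equation}\label{eq:theta}
\Delta_j=r_je^{\theta_j}+r_{j+1}e^{-\theta_{j+1}}\qquad(j\bmod k).
\end{equation}
At an inner vertex we take $\theta_j=\rmi\varphi_j$, and \eqref{eq:theta} says that the two sides share an endpoint. At a boundary vertex we have $\Delta_j=r_j+a_j+r_{j+1}$. If all its gaps vanish, we take $\theta_j=0$ and define the labels $\eta_j=r_j^{-1}/\sum_ir_i^{-1}$. The next lemma covers the remaining case.

\begin{lemma}\label{lem:labels}
At a boundary vertex with a nonzero gap, \eqref{eq:theta} has a unique positive solution $\theta_j=w_j$. Put
\begin{equation}\label{eq:v}
q_j=\log\big(r_j(1-e^{-w_j})\big),\qquad v_j=w_j+q_j-q_{j+1}.
\end{equation}
This defines a bijection from the tuples $(r_j,a_j)_j$ with a nonzero gap, taken up to scale, to the tuples $(w_j,v_j)_j$ with $w_j>0$, $v_j\geq0$ and $\sum_jw_j=\sum_jv_j$. Its inverse is smooth.
\end{lemma}

\begin{proof}
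In terms of $t_j=e^{-w_j}\in(0,1)$, equation \eqref{eq:theta} reads
\[
t_j=f_j(t_{j+1}),\qquad f_j(t)=\frac{r_j}{r_j+a_j+r_{j+1}(1-t)}.
\]
Each $f_j:[0,1]\to(0,1]$ is increasing and convex, and $f_j(t)=1$ only if $t=1$ and $a_j=0$. So $f=f_1\circ\dots\circ f_k$ is convex with $f(0)>0$ and $f(1)<1$. It has exactly one fixed point in $(0,1)$, which proves the first claim.

In the notation \eqref{eq:v}, equation \eqref{eq:theta} is equivalent to
\[
a_j=e^{q_{j+1}}(e^{v_j}-1).
\]
Hence $v_j\geq0$, and summing \eqref{eq:v} gives $\sum v_j=\sum w_j$. Conversely, given such $(w_j,v_j)_j$, the equations \eqref{eq:v} determine the $q_j$ up to a common constant, and so the $r_j$ up to scale. The last display then determines gaps $a_j\geq0$, not all zero. These formulas are smooth.
\end{proof}

We next compute holonomies. Call the vertex that owns the last corner of the window the \emph{root}. At each vertex $\vv$, number the edges so that corner $k$ is its last corner in the window. Take a base point high above the window, and consider the loop that descends to this corner, circles $\vv$ clockwise and returns. The loop leaves $F/\Z$ through $\bar s_1$, re-enters through $s_1$, leaves through $\bar s_2$, and so on. With
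\[
T(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad J(r)=\begin{pmatrix}0&-r\\1/r&0\end{pmatrix},
\]
its holonomy is therefore
\begin{equation}\label{eq:gamma}
\gamma_\vv=T(\varepsilon)\,g_{s_1}\cdots g_{s_k},\qquad g_s=T(c(\bar s))\,J(r(s))\,T(-c(s)).
\end{equation}
Here $\varepsilon=1$ at the root, where the side following corner $k$ lies in the next period, and $\varepsilon=0$ elsewhere.

In this product, the two translations between $J(r_j)$ and $J(r_{j+1})$ combine to $T(\Delta_j)$. Split them again according to \eqref{eq:theta}, and treat the two outer ends in the same way using $\varepsilon+c(\bar s_1)-c(s_k)=\Delta_k$. With $p_j=c(s_j)+r_je^{\theta_j}$, the result is
\begin{equation}\label{eq:factor}
\boxed{\ \gamma_\vv=T(p_k)\,m_1\cdots m_k\,T(-p_k),\qquad
m_j=T(r_je^{-\theta_j})\,J(r_j)\,T(r_je^{\theta_j})=\begin{pmatrix}e^{-\theta_j}&0\\1/r_j&e^{\theta_j}\end{pmatrix}.\ }
\end{equation}
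At an inner vertex the loop is contractible, so $\gamma_\vv=1$ in $\PSL_2(\C)$. At a boundary vertex $|\tr\gamma_\bb|=2\cosh(L_\bb/2)$, so
\begin{equation}\label{eq:length}
\theta_1+\dots+\theta_k=L_\bb/2 .
\end{equation}
In particular, $\bb$ is a cusp exactly when all its gaps vanish.

\subsection{Proof of the bijection}

Define $\Spine(\X)$ to be the tree of the arcade of $\X$, with the labels $\varphi,w,v,\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Proposition~\ref{prop:ford}, surfaces correspond bijectively to arcades. By \eqref{eq:length} and Lemma~\ref{lem:labels}, the boundary lengths are $\bL$ exactly when the labels lie in $\A_\tree^{\mathrm{all}}(\bL)$.

Now take any point of $\A_\tree^{\mathrm{all}}(\bL)$. At each vertex, the labels correspond to exactly one choice of the surrounding radii and gaps up to scale. This follows from \eqref{eq:height} at an inner vertex, from the definition of $\eta_j$ at a cusp, and from Lemma~\ref{lem:labels} otherwise. Since $\tree$ is a tree, these scales can be chosen so that $r(s)=r(\bar s)$ on every edge, and the choice is unique up to a global factor. So the point comes from exactly one arcade.
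\end{proof}

\paragraph{Agreement with the labels of \cite{BMZ}.}
We check that this is the map of \cite{BMZ}, although the proof does not use this. The \emph{ribs} of that paper are the geodesics to the origin from the endpoints of the edges. They lift to vertical lines in $F$, so $\varphi(s)$ is the angle between an edge and a rib, as it is there.

At a geodesic boundary, let $[x,y]$ be the gap of corner $j$. Then $p_j-x=e^{q_j+w_j}$ and $p_j-y=e^{q_{j+1}}$. By \eqref{eq:factor}, started at corner $j$, the point $p_j$ is fixed by the boundary holonomy. It is thus the right endpoint of the lifted boundary geodesic spanning the gap. In \cite{BMZ} this endpoint is sent to $\infty$, and the labels are the logarithms of the ratios of the radii of consecutive ribs. Under $z\mapsto1/(p_j-z)$, the consecutive ribs $(x,c(s_j))$, $(x,\infty)$, $(y,\infty)$ get diameters
\[
\frac{e^{-w_j}}{p_j-x},\qquad\frac1{p_j-x},\qquad\frac1{p_j-y},
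\]
whose ratios are $e^{w_j}$ and $e^{v_j}$. At a cusp, the same map sends the first two ribs to vertical lines at distance $1/r_j$. The charts for different $j$ differ by translations because the $m_j$ are unipotent. So $\eta_j$ is the share of a horocycle lying between these ribs, which is the cusp label of \cite{BMZ}.

\section{Weil--Petersson form and measure}

Labeled spheres have no nontrivial automorphisms, so $\Mod_{0,1+n}(0,\bL)$ is a manifold of dimension $2n-4$, covered by Teichm\"uller space. In the Fenchel--Nielsen coordinates of any pants decomposition,
\[
\omega_\WP=\sum_{m=1}^{n-2}\rmd\ell_m\wedge\rmd\tau_m,\qquad\Vol_\WP=\frac{|\omega_\WP^{\,n-2}|}{(n-2)!},
\]
see \cite{Wolpert,Mirzakhani}. This is the normalization used in \cite{BMZ}.

Draw disjoint paths from a base point to the $n+1$ ends and number them clockwise. The numbering need not match the labels of the ends. The loops that follow these paths and circle the ends clockwise have holonomies $\gamma_0,\dots,\gamma_n$ with $\gamma_0\cdots\gamma_n=1$, which we call \emph{standard generators}. We use the usual description of Teichm\"uller space by holonomy \cite[Chapter~6]{Buser}: a smooth family of standard generators defines a smooth map to Teichm\"uller space, and two families defining the same map are smoothly conjugate.

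The $\gamma_\bb$ of \eqref{eq:gamma}, listed by their last corners from right to left and preceded by $\gamma_0=T(-1)$, are standard generators. On any cell the radii, gaps and centres are smooth functions of the labels, once we put the first centre at $0$. Hence $\Spine^{-1}$ is smooth on every cell.

\subsection{The form as a lifted relation}

Let $U$ be a manifold and $\mathcal G$ the group of smooth maps $U\to\PSL_2(\C)$. For $f,g\in\mathcal G$ define the $2$-form $\pair fg=\tr(f^{-1}\rmd f\wedge\rmd g\,g^{-1})$. By the Leibniz rule, $\pair fg+\pair{fg}h$ and $\pair f{gh}+\pair gh$ are both equal to
\begin{equation}\label{eq:triple}
\pair fg+\pair gh+\tr\big(f^{-1}\rmd f\wedge g\,(\rmd h\,h^{-1})\,g^{-1}\big).
\end{equation}
So the pairs $(g,\alpha)$, with $\alpha$ a complex $2$-form on $U$, form a group under
\[
(f,\alpha)(g,\beta)=(fg,\ \alpha+\beta+\pair fg).
\]
Write $[g]=(g,0)$ and $Z(\alpha)=(1,\alpha)$. The elements $Z(\alpha)$ are central, and $[f][g]=Z(\pair fg)[fg]$. Two rules follow directly from the definition.
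\begin{itemize}
\item[(R1)] $[f][g]=[fg]$ if $f$ or $g$ is constant, or if $g=f^{-1}$.
\item[(R2)] If $f$ and $g$ are both upper or both lower triangular, with top left entries $\lambda$ and $\mu$, then $\pair fg=2\,\rmd\log\lambda\wedge\rmd\log\mu$.
\end{itemize}

An element $g=CDC^{-1}$, with $C\in\mathcal G$ and $D$ constant, has the \emph{canonical lift} $\widetilde g=[C][D][C]^{-1}$. This does not depend on $C$ and $D$. Indeed, for another choice $C',D'$ the element $B=C'^{-1}C$ satisfies $BD=D'B$, so $[B][D]=[D'][B]$ by (R1). In particular, canonical lifts are compatible with conjugation. Standard generators have canonical lifts because the boundary lengths are fixed.

\begin{lemma}\label{lem:wolpert}
For a smooth family of standard generators over $U$ with fixed boundary lengths,
\[
\widetilde\gamma_0\,\widetilde\gamma_1\cdots\widetilde\gamma_n=Z(-\omega_\WP),
\]
where $\omega_\WP$ is pulled back to $U$.
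\end{lemma}

\begin{proof}
The product is central, so it does not change under simultaneous conjugation of the generators. It is also compatible with pull-back. It therefore suffices to treat one family parametrized by Teichm\"uller space. We build it from the Fenchel--Nielsen coordinates of the curves $\delta_m=\gamma_0\cdots\gamma_m$, $1\leq m\leq n-2$.

First replace all twists by zero. The surface is then the double of a polygon made of $n-1$ right-angled hexagons, degenerate at the cusps. Thus $\gamma_i=R_iR_{i+1}$, where $R_0,\dots,R_n$ are the reflections in the seams of the double and $R_{n+1}=R_0$. We regard a reflection $z\mapsto(a\bar z+b)/(c\bar z+d)$ as an element of $\PSL_2(\C)$ by dropping the bars. This respects products because the coefficients are real.

Two consecutive seams are either asymptotic or at constant distance, namely half a boundary length. So one element of $\mathcal G$ conjugates both $R_i$ and $R_{i+1}$ to constants. By (R1), $\widetilde\gamma_i=\widetilde R_i\widetilde R_{i+1}$ and $\widetilde R_i^{\,2}=1$. The product of the $\widetilde\gamma_i$ telescopes to $1$.

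Now restore the twists one at a time. The twist along $\delta_m$ conjugates $\gamma_0,\dots,\gamma_m$ by the translation $E$ of length $\tau_m$ along the oriented axis of $\delta_m$, and it fixes the other generators. (This is our sign convention for $\tau_m$.) The partial product $\widetilde\gamma_0\cdots\widetilde\gamma_m$ equals $[\delta_m]$ up to a central factor. So the full product is multiplied by the commutator $[E][\delta_m][E]^{-1}[\delta_m]^{-1}$.

This commutator is central, so we may compute it after diagonalizing $E$ and $\delta_m$ simultaneously. Their top left entries are then $e^{\tau_m/2}$ and $e^{\ell_m/2}$, and (R2) gives
\[
Z\big(\pair E{\delta_m}-\pair{\delta_m}E\big)=Z(\rmd\tau_m\wedge\rmd\ell_m).
\]
Multiplying over $m$ proves the lemma.
\end{proof}

\subsection{A sum over the vertices}\label{sec:vertices}

We now repeat the computation \eqref{eq:factor} with lifts in place of matrices.

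\begin{proposition}\label{prop:sum}
For $\tree\in\trees_n(\bL)$, the pull-back of $\omega_\WP$ to $U=\A_\tree(\bL)$ is the sum, over all vertices $\vv$ of $\tree$, of
\[
\omega_\vv=2\sum_j\rmd\theta_j\wedge\rmd\log r_j+2\sum_{i<j}\rmd\theta_i\wedge\rmd\theta_j .
\]
\end{proposition}

\begin{proof}
Lift \eqref{eq:gamma} factor by factor:
\[
G_s=[T(c(\bar s))]\,[J(r(s))]\,[T(-c(s))],\qquad K_\vv=[T(\varepsilon)]\,G_{s_1}\cdots G_{s_k}.
\]
By (R2) we have $[T(x)][T(y)]=[T(x+y)]$. Since $J(r)$ is an involution in $\PSL_2(\C)$, (R1) then gives $G_{\bar s}=G_s^{-1}$.

\emph{One vertex.} We claim that
\begin{equation}\label{eq:local}
K_\vv=Z(\omega_\vv)\,\widetilde\gamma_\vv .
\end{equation}
The passage from \eqref{eq:gamma} to \eqref{eq:factor} only merged and split translations, so it is also valid for the lifts:
\[
K_\vv=[T(p_k)]\ \prod_{j=1}^k\Big([T(r_je^{-\theta_j})]\,[J(r_j)]\,[T(r_je^{\theta_j})]\Big)\ [T(p_k)]^{-1}.
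\]
Apply \eqref{eq:triple} to $T(x),J(r),T(y)$. The first two terms vanish, because $J^{-1}\rmd J$ and $\rmd J\,J^{-1}$ are diagonal. The third is $-r^{-2}\rmd x\wedge\rmd y$, which for $x=re^{-\theta}$ and $y=re^{\theta}$ equals $2\,\rmd\theta\wedge\rmd\log r$. So the $j$th factor above is $Z(2\,\rmd\theta_j\wedge\rmd\log r_j)[m_j]$. With $M=m_1\cdots m_k$, rule (R2) gives
\[
[m_1]\cdots[m_k]=Z\Big(2\sum_{i<j}\rmd\theta_i\wedge\rmd\theta_j\Big)[M].
\]
Therefore $K_\vv=Z(\omega_\vv)\,[T(p_k)][M][T(p_k)]^{-1}$.

It remains to see that $[M]=\widetilde M$. We can write $M=CDC^{-1}$ with $C,D$ lower triangular and $D$ constant. Indeed, at an inner vertex $M=1$. At a geodesic boundary $M$ has the distinct constant diagonal entries $e^{\mp L_\bb/2}$. At a cusp $M=m_1$, and a diagonal $C$ works. Rule (R2) now gives $[C][D][C^{-1}]=[M]$, which proves \eqref{eq:local}.

\emph{The whole tree.} At a vertex $\vv$ other than the root, the edge $s_1$ points to the parent, and we put $P_\vv=G_{s_1}$. At the root we put $P_\vv=[T(1)]$. Let $\uu_1,\dots,\uu_l$ be the children of $\vv$ from left to right in the window. In both cases
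\[
K_\vv=P_\vv P_{\uu_1}^{-1}\cdots P_{\uu_l}^{-1},\qquad\text{that is,}\qquad P_\vv=K_\vv P_{\uu_l}\cdots P_{\uu_1}.
\]
Iterating from the root gives $[T(1)]=\prod_\vv K_\vv$, with the vertices listed by their last corners from right to left.

Multiply on the left by $\widetilde\gamma_0=[T(-1)]$ and substitute \eqref{eq:local}. Inner vertices have $\widetilde\gamma_\vv=1$, and the remaining holonomies are standard generators in the correct order. By Lemma~\ref{lem:wolpert},
\[
1=Z\Big(\sum_\vv\omega_\vv\Big)\ \widetilde\gamma_0\prod_\bb\widetilde\gamma_\bb=Z\Big(\sum_\vv\omega_\vv-\omega_\WP\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We express each $\omega_\vv$ in the labels. At a cusp it is zero. At an inner vertex, $\theta_j=\rmi\varphi_j$, and \eqref{eq:height} gives $r_j=y/\sin\varphi_j$ with $y$ independent of $j$. Since $\sum_j\rmd\varphi_j=0$, the first sum in $\omega_\vv$ vanishes and $\omega_\vv=-2\,\rmd\varphi_1\wedge\rmd\varphi_2$.

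At a geodesic boundary put $W_j=w_1+\dots+w_j$, so that $\rmd W_k=0$. By \eqref{eq:v} and summation by parts,
\[
\sum_{j=1}^{k}\rmd W_j\wedge\rmd v_j
=\sum_{j=1}^k\rmd W_j\wedge(\rmd w_j+\rmd q_j-\rmd q_{j+1})
=\sum_{i<j}\rmd w_i\wedge\rmd w_j+\sum_j\rmd w_j\wedge\rmd q_j .
\]
This is $\omega_\bb/2$, because $q_j-\log r_j$ is a function of $w_j$. Proposition~\ref{prop:sum} thus gives \eqref{eq:omega}.

The change of variables from $(w_j)_{j<k}$ to $(W_j)_{j<k}$ has determinant $1$. In the new variables, \eqref{eq:omega} is a sum of $n-2$ terms $\pm2\,\rmd x\wedge\rmd y$ over disjoint pairs of coordinates. So $\Vol_\WP$ pulls back to $\Vol_\tree$. In particular, the smooth injective map $\Spine^{-1}$ is a local diffeomorphism on $\A_\tree(\bL)$, and hence a measure-preserving diffeomorphism onto an open set.

Let $\Mod^\circ$ be the union of these open sets over $\tree\in\trees_n(\bL)$. By Theorem~\ref{thm:full} they are disjoint, and the complement of $\Mod^\circ$ is the image of the remaining cells. By \eqref{eq:dim}, these finitely many cells have dimension less than $2n-4$. Since $\Spine^{-1}$ is smooth on each of them, their images have measure zero.
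\end{proof}

\end{document}
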